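\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\CT}{\mathfrak B}
\newcommand{\sT}{\mathfrak T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\KP}{\mathcal K_\Psi}
\newcommand{\HP}{H^\infty(\mathcal K_\Psi)}
\newcommand{\kk}{\mathbf k}
\newcommand{\sh}{\mathbin{\hat\star}}

\begin{document}

\title{Realization in Semigroupoid Algebras by Positive Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A57 (Primary), 47A48, 47L75, 46E22 (Secondary)}

\keywords{transfer functions, interpolation, semigroupoid, test
  functions, Agler decomposition, Stein inequality}

\begin{abstract}
  We give a short proof of the realization theorem of Dritschel,
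  Marcantognini and McCullough for test functions on a semigroupoid.
  The Agler decomposition is obtained on the whole semigroupoid at
  once, by extending one positive functional.  No cone has to be
  proved closed, and no local decompositions have to be assembled by
  compactness.  The accompanying interpolation theorem comes out of
  the same argument, for infinite as well as finite lower sets.
\end{abstract}

\maketitle

\section{Introduction}

Agler \cite{Ag90} gave two descriptions of the functions $\varphi$ on
the polydisk which obey von Neumann's inequality: $1-\varphi\varphi^*$
decomposes in terms of positive kernels, and $\varphi$ is the transfer
function of a unitary colligation.  Dritschel, Marcantognini and
McCullough \cite{DMM} carried this over to convolution algebras on
semigroupoids, normed by a possibly infinite family of test functions.
Our purpose is to prove their theorem more simply.

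The hard part is to produce the decomposition.  In \cite{DMM} the
decomposable matrices over a finite set are shown to form a closed
cone, by inductive estimates and weak-$*$ compactness.  Generalized
Szeg\H{o} kernels are developed to show that the cone is large enough.
A separating functional is converted to a representation, and the
representation to a kernel.  A second compactness argument and
Kurosh's theorem then pass from finite sets to the whole semigroupoid.

Here we read the decomposition as a moment problem.  Written out entry
by entry, it prescribes the values of a positive functional on the
range of the \emph{Stein map}
\[
  Q\longmapsto \big(Q-\sT(\psi)^*Q\,\sT(\psi)\big)_{\psi\in\Psi},
\]
where $Q$ is a finitely supported matrix and $\sT(\psi)$ is
convolution by the test function $\psi$.  The extension theorem of
M.~Riesz, a purely algebraic form of the Hahn-Banach theorem, solves
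such a problem provided the prescribed values are positive and the
range is majorizing.  Positivity follows by testing $\varphi$ against
the kernel $(Q+\epsilon I)^{-1}$.  Majorization follows by taking $Q$
diagonal, since the $\sT(\psi)$ are simultaneously triangular.  These
two observations replace all the steps in the previous paragraph.

We know of no other proof of the theorem in its full generality,
though special cases and variants have been revisited often.
Dritschel and McCullough \cite{DM} simplify the argument for pointwise
multiplication, while keeping its outline.  The matrix valued and
noncommutative versions in \cite{BGH,BMV} also proceed by cone
separation, as does Knese's elementary treatment of the polydisk
\cite{Kn}.  Lata, Mittal and Paulsen \cite{LMP} trade separation for
the Blecher-Ruan-Sinclair theorem.  Closest in spirit is the recent
proof of Agler's decomposition on the polydisk by Hartz and Wang
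\cite{HW}.  They express the Schur-Agler norm through the positive
operators $Q$ on $H^2(\mathbb D^d)$ with $M_{z_j}^*QM_{z_j}\le Q$, and
use the duality between trace class and bounded operators.  The
hypothesis of Proposition~\ref{prop:extension} is a finitely supported
analogue of their condition.

Several other debts should be recorded.  The kernel $(Q+\epsilon
I)^{-1}$ is a closed form for the one constructed in
\cite[Lemma~3.4]{DMM}, and the same perturbation is used in \cite{HW}.
Iterating a Stein inequality to get positivity is classical, and is
done in \cite{Kn}.  Rescaling a triangular matrix to reduce its norm
is a textbook device.  Links between Lyapunov or Stein inequalities
and interpolation appear in \cite{CL,MS}, and extension theorems are a
familiar source of models and sums of squares \cite{Ag82,McC,JKLM}.
The passage from the decomposition to a colligation is the usual
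lurking isometry argument \cite{Ag90,Am,DMM}, to which we add nothing.

The paper is arranged as follows.  The remainder of this section
recalls the setting of \cite{DMM} and states the theorems.  Section~2
contains the elementary facts we need about Toeplitz matrices, and
Section~3 the extension argument.  The two theorems are proved in
Sections~4 and~5.  Section~6 shows what the argument becomes in the
settings of \cite{DM} and of \cite{Kn,HW}.  No result of \cite{DMM} is
assumed.

\subsection{Semigroupoids}

Let $G$ be a set with a partially defined product.  An element $e$ is
\emph{idempotent} if it acts as an identity in every product in which
it is a factor.  Call $G$ a \emph{semigroupoid} if it obeys these
laws.
\begin{enumerate}
\item The product $(ab)c$ exists exactly when $a(bc)$ does, and the
  two then agree.  They exist whenever $ab$ and $bc$ do.
\item Every $a$ satisfies $ea=a=af$ for some $e,f$, and every solution
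  of $e^2=e$ is idempotent.
\item An idempotent $e$ has no factorization other than $e=ee$.
\item For each $a$, the equation $zbw=a$ has finitely many solutions
  $(z,b,w)$.  The number of solutions $b$ of $cb=a$ is bounded
  independently of $a$ and $c$.
\end{enumerate}
Write $b\le a$ if $a=zbw$ for some $z,w$.  This relation is reflexive
and transitive, and $a=cb$ implies $b,c\le a$.  A set $L$ is
\emph{lower} if $b\le a\in L$ implies $b\in L$.  By (4), each finite
subset of a lower set $L$ lies in a finite lower subset of $L$.

\subsection{Convolution and the Toeplitz representation}

For a lower set $L$, let $P(L)$ be the space of complex functions on
$L$, regarded as column vectors, with the associative product
\[
  (f\star g)(a)=\sum_{cb=a}f(c)g(b).
\]
The same formula is used for vector and operator valued functions.
Restriction to a smaller lower set respects the product.  Let $\chi_a$
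be the indicator function of $\{a\}$ and $\delta$ that of the set of
idempotents.  Then $\delta$ is the unit (see
Subsection~\ref{subsec:triangular}).  The map $g\mapsto f\star g$ has
the \emph{Toeplitz matrix}
\[
  \sT(f)(a,b)=\sum_{c\,:\,cb=a}f(c),
\]
each row of which is finitely supported.  Its compression to a finite
lower set $F$ is denoted $\sT^F(f)$.  For other matrices we write the
compression as $X_F$.

For functions of two variables, set
\[
  (X\star Y)(x,y)=\sum_{pq=x}\sum_{rs=y}X(p,r)Y(q,s),\qquad
  (X\sh Y)(x,y)=\sum_{pq=x}\sum_{rs=y}X(q,s)Y(p,r),
\]
and $[1]=\delta\delta^*$.  Comparing entries, we have for scalar $f$
and $\kk$
\begin{equation}\label{eq:dictionary}
  ([1]-ff^*)\star\kk=\kk-\sT(f)\,\kk\,\sT(f)^*.
\end{equation}

\subsection{Test functions and kernels}

A nonempty set $\Psi\subset P(G)$ is a \emph{collection of test
  functions} if
\begin{itemize}
\item[(T1)] $\|\sT^F(\psi)\|\le1$ for all $\psi\in\Psi$ and all finite
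  lower sets $F$;
\item[(T2)] $\sup_{\psi\in\Psi}|\psi(e)|<1$ for each idempotent $e$
  (equivalently, $\psi(e)^m\to0$ uniformly in $\psi$);
\item[(T3)] the restrictions of the members of $\Psi$ to any finite
  lower set $F$ generate $P(F)$.
\end{itemize}
We shall use neither (T3) nor the second half of law (4).

A scalar kernel is \emph{positive} if its finite compressions are
positive semidefinite.  The family $\KP$ consists of the positive
kernels $\kk$ on $G$ for which $([1]-\psi\psi^*)\star\kk$ is positive
for every $\psi\in\Psi$.  A function $\varphi$ belongs to $\HP$ if,
for some $C>0$, the kernel $(C^2[1]-\varphi\varphi^*)\star\kk$ is
positive for every $\kk\in\KP$, and $\|\varphi\|_{\HP}$ is the infimum
of such $C$.  Thus $\varphi$ is in the closed unit ball exactly when
$C=1$ works.

\subsection{The evaluation $E$ and colligations}

Give $\Psi$ the topology of pointwise convergence, and let
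$\CT=C_b(\Psi)$ be the $C^*$-algebra of bounded continuous functions
on it.  We do not need $\Psi$ to be compact.  By (T1), $|\psi(x)|\le1$
for all $x$, so $E(x)(\psi)=\psi(x)$ defines a function $E:G\to\CT$.
A kernel $\Gamma:L\times L\to\CT^*$ is \emph{positive} if
\[
  \sum_{x,y}\Gamma(x,y)\big(u(x)u(y)^*\big)\ge0
\]
for every finitely supported $u:L\to\CT$.

A \emph{$\CT$-unitary colligation} $\Sigma=(U,\cE,\rho)$ consists of a
Hilbert space $\cE$, a unitary
$U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on
$\cE\oplus\mathbb C$ and a unital $*$-representation $\rho:\CT\to
B(\cE)$.  With $Z=\rho\circ E$, its \emph{transfer function} is
\[
  W_\Sigma=D\delta+CZ\star(\delta-AZ)^{-1_\star}\star(B\delta).
\]
The existence of the $\star$-inverse is checked in
Subsection~\ref{subsec:triangular}.

\subsection{The main results}

The following are Theorems~1.3 and~1.4 of \cite{DMM}.  There the
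second is stated for finite $L$.

\begin{theorem}[\textbf{Realization}]\label{thm:main}
  Let $\Psi$ be a collection of test functions on a semigroupoid $G$.
  For $\varphi\in P(G)$, these conditions are equivalent:
  \begin{itemize}
  \item[(i)] $\varphi\in\HP$ and $\|\varphi\|_{\HP}\le1$;
  \item[(iiF)] every finite lower set $F$ carries a positive kernel
    $\Gamma:F\times F\to\CT^*$ satisfying
    \begin{equation}\label{eq:agler}
      [1]-\varphi\varphi^*=\Gamma\sh([1]-EE^*)
    \end{equation}
    on $F\times F$;
  \item[(iiG)] some positive kernel $\Gamma:G\times G\to\CT^*$
    satisfies \eqref{eq:agler} on $G\times G$;
  \item[(iii)] $\varphi=W_\Sigma$ for some $\CT$-unitary colligation
    $\Sigma$.
  \end{itemize}
\end{theorem}

\begin{theorem}[\textbf{Interpolation}]\label{thm:interp}
  Let $L\subset G$ be a lower set.  For $f\in P(L)$, these conditions
  are equivalent:
  \begin{itemize}
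  \item[(i)] $f$ extends to a function in the closed unit ball of
    $\HP$;
  \item[(ii)] $([1]-ff^*)\star\kk$ is positive on $L\times L$ for
    every $\kk\in\KP$;
  \item[(iii)] $[1]-ff^*=\Gamma\sh([1]-EE^*)$ for some positive kernel
    $\Gamma:L\times L\to\CT^*$.
  \end{itemize}
\end{theorem}

In full, the $(x,y)$ entry of \eqref{eq:agler} is
\begin{equation}\label{eq:entries}
  \delta(x)\delta(y)-\varphi(x)\varphi(y)^*
  =\Gamma(x,y)(1)-\sum_{pq=x}\sum_{rs=y}\Gamma(q,s)\big(E(p)E(r)^*\big).
\end{equation}

\section{Properties of the Toeplitz representation}

\subsection{Triangularity and $\star$-inverses}
\label{subsec:triangular}

Call $b$ a \emph{right divisor} of $a$ if $a=cb$ for some $c$, and let
$n(a)$ be the number of right divisors of $a$.

\begin{lemma}\label{lem:order}
  For each $a\in G$, the equation $ca=a$ has a unique solution
  $c=e_a$, and this is idempotent.  The same is true of $ac=a$.  If
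  $b\ne a$ is a right divisor of $a$, then $n(b)<n(a)$.
\end{lemma}

\begin{proof}
  By laws (1), (2) and (4), $\{c:ca=a\}$ is a nonempty finite
  semigroup.  So each member $c$ has a power $u=c^m$, $m\ge2$, with
  $u^2=u$.  Then $u$ is idempotent by (2), and $c$ is by (3).  Any two
  members therefore satisfy $c=cc'=c'$.  The equation $ac=a$ is
  handled symmetrically.

  If $a=cb$, then every right divisor of $b$ is one of $a$, and so is
  $a$ itself.  Thus $n(b)<n(a)$ unless $b=c'a$ for some $c'$.  In that
  case $(cc')a=a$, so $cc'$ and hence $c$ are idempotent, and $a=b$.
\end{proof}

It follows that $\delta$ is the unit for $\star$, and that Toeplitz
matrices are triangular:
\begin{equation}\label{eq:triangular}
  \sT(f)(a,a)=f(e_a),\qquad
  \sT(f)(a,b)=0\quad\text{if } b\ne a \text{ and } n(b)\ge n(a).
\end{equation}
Given a colligation, put $g=\delta-AZ$.  Each $g(e_a)$ is invertible,
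since $\|AZ(e_a)\|\le\|E(e_a)\|<1$.  So for every $B(\cE)$-valued $v$,
the equation $g\star u=v$ has a unique solution, found by recursion on
$n(a)$.  The solution of $g\star u=\delta$ satisfies $g\star(u\star
g)=g\star\delta$, whence $u\star g=\delta$.  Thus $g$ is
$\star$-invertible.

\subsection{Changing the inner product}

If $R$ is a positive definite matrix and $T$ is a matrix of the same
finite size, then
\begin{equation}\label{eq:flip}
  T^*RT\le R\quad\Longleftrightarrow\quad TR^{-1}T^*\le R^{-1},
\end{equation}
because each side says that $R^{1/2}TR^{-1/2}$ is a contraction.

\begin{lemma}\label{lem:scale}
  For each finite lower set $F$ there are a positive definite diagonal
  matrix $S$ and a $\theta<1$ such that
  $\|S\,\sT^F(\psi)S^{-1}\|\le\theta$ for all $\psi\in\Psi$.
\end{lemma}

\begin{proof}
  Let $S=\operatorname{diag}(t^{n(a)})_{a\in F}$ with $0<t<1$.
  Conjugation by $S$ multiplies the $(a,b)$ entry by $t^{n(a)-n(b)}$.
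  By \eqref{eq:triangular} and (T1), the matrix $S\,\sT^F(\psi)S^{-1}$
  has diagonal entries $\psi(e_a)$, and its other entries have modulus
  at most $t$.  Its norm is therefore at most $\theta=\max_{a\in
    F}\|E(e_a)\|+t\,|F|$.  By (T2), $\theta<1$ for small $t$.
\end{proof}

\section{The Stein map and positive extension}

\subsection{The theorem of M.~Riesz}

We use the extension theorem of \cite{Ri} in the following form.

\begin{lemma}\label{lem:riesz}
  Let $\Delta:W\to V$ be a linear map of real vector spaces, where $V$
  is ordered by a convex cone, and let $\ell:W\to\mathbb R$ be linear.
  Suppose that $\Delta w\ge0$ implies $\ell(w)\ge0$, and that each
  $v\in V$ satisfies $v\le\Delta w$ for some $w$.  Then
  $\ell=\lambda\circ\Delta$ for some positive linear functional
  $\lambda$ on $V$.
\end{lemma}

\begin{proof}
  Put $p(v)=\inf\{\ell(w):\Delta w\ge v\}$.  If $\Delta w'\ge-v$, then
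  $p(v)\ge-\ell(w')$.  So $p$ is real valued, and it is sublinear.  By
  the Hahn-Banach theorem there is a linear $\lambda\le p$.  For
  $v\ge0$ we have $\lambda(-v)\le p(-v)\le0$.  Also $\lambda(\Delta
  w)\le\ell(w)$ for all $w$, and replacing $w$ by $-w$ gives equality.
\end{proof}

\subsection{The Stein map}

For a lower set $L$, let $M_0(L)$ and $M_0(L,\CT)$ be the spaces of
finitely supported $L\times L$ matrices with entries in $\mathbb C$
and in $\CT$.  For $X\in M_0(L,\CT)$, the inequality $X\ge0$ means
that $X(\psi)\ge0$ for all $\psi\in\Psi$.  Define
\[
  \Delta:M_0(L)\to M_0(L,\CT),\qquad \Delta(Q)=Q-\sT(E)^*Q\,\sT(E).
\]
The rows of $\sT(E)$ indexed by a finite lower set $F$ are supported
in $F$.  So if $Q$ is supported in $F\times F$, then $\Delta(Q)$ is
too, and
\begin{equation}\label{eq:local}
  \Delta(Q)(\psi)_F=Q_F-\sT^F(\psi)^*Q_F\,\sT^F(\psi).
\end{equation}
In particular, enlarging $L$ only pads $\Delta(Q)$ with zeros.

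\begin{proposition}\label{prop:extension}
  Let $L$ be a lower set and $\varphi\in P(L)$.  Suppose that
  \[
    \ell(Q):=\delta^*Q\delta-\varphi^*Q\varphi\ge0
  \]
  for every $Q\in M_0(L)$ with $Q\ge0$ and $\Delta(Q)\ge0$.  Then
  \eqref{eq:agler} holds for some positive kernel $\Gamma:L\times
  L\to\CT^*$.
\end{proposition}

\begin{proof}
  We apply Lemma~\ref{lem:riesz} to the selfadjoint parts of $M_0(L)$
  and $M_0(L,\CT)$.  Let $Q\in M_0(L)$ and $X\in M_0(L,\CT)$ be
  selfadjoint.  Regard them as matrices over a finite lower set
  $F\subset L$, and take $S$ and $\theta$ from Lemma~\ref{lem:scale}.

  If $\Delta(Q)\ge0$ and $T=\sT^F(\psi)$ for some $\psi\in\Psi$, then
  $Q\ge T^{*m}QT^m$ for all $m$.  Since $T^m\to0$, we get $Q\ge0$, and
  so $\ell(Q)\ge0$.  Next, $\Delta(S^2)\ge(1-\theta^2)S^2$, so
  $X\le\Delta(cS^2)$ for large $c$.  Both hypotheses of the lemma
  hold.  After complexifying, we have a positive linear functional
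  $\lambda$ on $M_0(L,\CT)$ with $\ell=\lambda\circ\Delta$ on
  $M_0(L)$.

  Define $\Gamma$ by evaluating $\lambda$ on matrix units:
  \[
    \Gamma(x,y)(b)=\lambda(b\,\chi_y\chi_x^*),\qquad x,y\in L,\ b\in\CT.
  \]
  For $X$ as above, $\pm X\le\|X\|I_F$ gives
  $|\lambda(X)|\le\|X\|\lambda(I_F)$.  Hence each $\Gamma(x,y)$ is
  bounded.  For finitely supported $u:L\to\CT$,
  \[
    \sum_{x,y}\Gamma(x,y)\big(u(x)u(y)^*\big)
    =\lambda\Big(\big[u(y)^*u(x)\big]_{y,x}\Big)\ge0,
  \]
  so $\Gamma$ is positive.  Finally,
  \[
    \Delta(\chi_y\chi_x^*)
    =\chi_y\chi_x^*-\sum_{pq=x}\sum_{rs=y}E(r)^*E(p)\,\chi_s\chi_q^*,
  \]
  so the equation $\ell(\chi_y\chi_x^*)=\lambda(\Delta(\chi_y\chi_x^*))$
  is precisely \eqref{eq:entries}.
\end{proof}

\section{Proof of the realization theorem}
\label{sec:proof}

Fix a lower set $L$ and $\varphi\in P(L)$.  We show that the following
are equivalent:
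\begin{itemize}
\item[(a)] $\sT^F(\varphi)\,\kk_F\,\sT^F(\varphi)^*\le\kk_F$ for every
  $\kk\in\KP$ and every finite lower set $F\subset L$;
\item[(b)] some positive kernel $\Gamma:L\times L\to\CT^*$ satisfies
  \eqref{eq:agler};
\item[(c)] $\varphi=W_\Sigma|_L$ for some $\CT$-unitary colligation
  $\Sigma$.
\end{itemize}
This will prove Theorem~\ref{thm:main}.  Indeed, by
\eqref{eq:dictionary}, condition (a) says that
$([1]-\varphi\varphi^*)\star\kk$ is positive on $L\times L$ for all
$\kk\in\KP$.  So for $L=G$ the three conditions are (i), (iiG) and
(iii).  Moreover, (a) holds for $G$ if and only if it holds for every
finite lower set, and by the equivalence of (a) and (b) on those sets
this is (iiF).

\subsection{Proof of (a) implies (b)}

We verify the hypothesis of Proposition~\ref{prop:extension}.  Let
$Q\ge0$ be supported in $F\times F$, with $F\subset L$ finite and
lower, and suppose $\Delta(Q)\ge0$.  Extend $Q$ by zero to $G\times G$
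and, for $\epsilon>0$, set
\[
  \kk=(Q+\epsilon I)^{-1}
  =(Q_F+\epsilon I_F)^{-1}\oplus\epsilon^{-1}I_{G\setminus F}.
\]
Let $H\supset F$ be a finite lower subset of $G$, and let
$\psi\in\Psi$.  By \eqref{eq:local} and (T1),
\[
  \sT^H(\psi)^*(Q_H+\epsilon I)\,\sT^H(\psi)\le Q_H+\epsilon I.
\]
Since $\kk_H=(Q_H+\epsilon I)^{-1}$, \eqref{eq:flip} turns this into
$\sT^H(\psi)\,\kk_H\,\sT^H(\psi)^*\le\kk_H$.  Hence $\kk\in\KP$.  Now
(a) and \eqref{eq:flip} give
\[
  \sT^F(\varphi)^*(Q_F+\epsilon I)\,\sT^F(\varphi)\le Q_F+\epsilon I.
\]
Evaluate both quadratic forms at $\delta$, use
$\sT^F(\varphi)\delta=\varphi|_F$, and let $\epsilon\to0$.  The result
is $\varphi^*Q\varphi\le\delta^*Q\delta$.

\subsection{Proof of (b) implies (c)}

On the finitely supported functions $L\to\CT$, the form
\[
  \ip uv=\sum_{x,y}\Gamma(x,y)\big(u(x)v(y)^*\big)
\]
is positive semidefinite.  Let $\cE$ be the Hilbert space it defines,
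and $h(x)\in\cE$ the class of $\chi_x$.  For $b\in\CT$ and
$c=(\|b\|^2-|b|^2)^{1/2}$, we have $\ip{bu}{v}=\ip{u}{b^*v}$ and
$\|bu\|^2+\|cu\|^2=\|b\|^2\|u\|^2$.  So multiplication induces a
unital $*$-representation $\rho$ of $\CT$ on $\cE$.  With $Z=\rho\circ
E$, equation \eqref{eq:entries} becomes
\[
  \ip{(Z\star h)(x)}{(Z\star h)(y)}+\delta(x)\delta(y)
  =\ip{h(x)}{h(y)}+\varphi(x)\varphi(y)^*.
\]
Therefore
\begin{equation}\label{eq:state}
  U\begin{pmatrix}(Z\star h)(x)\\ \delta(x)\end{pmatrix}
  =\begin{pmatrix}h(x)\\ \varphi(x)\end{pmatrix},\qquad x\in L,
\end{equation}
defines an isometry from one closed subspace of $\cE\oplus\mathbb C$
onto another.  Add to $\cE$ a summand of infinite dimension at least
$\dim\cE$, and let $\rho(b)$ act there as the scalar $b(\psi_0)$, for
a fixed $\psi_0\in\Psi$.  The two subspaces now have complements of
equal dimension, so $U$ extends to a unitary, and we have a
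colligation $\Sigma$.  The first row of \eqref{eq:state} says that
$(\delta-AZ)\star h=B\delta$ on $L$.  Solving for $h$ and substituting
in the second row gives $\varphi=W_\Sigma$ on $L$.

\subsection{Proof of (c) implies (a)}

Put $h=(\delta-AZ)^{-1_\star}\star(B\delta)$, so that \eqref{eq:state}
holds.  Fix $\kk\in\KP$, a finite lower set $F\subset L$ and
$\epsilon>0$.  Let $\cH$ be $P(F)$ with the norm
$\|f\|^2=f^*(\kk_F+\epsilon I)^{-1}f$.  By (T1), the definition of
$\KP$ and \eqref{eq:flip}, each $\sT^F(\psi)$ is a contraction on
$\cH$.  In other words,
\[
  \sum_{c\in F}\sT^F(\chi_c)\otimes E(c)\in B(\cH)\otimes\CT
  =C_b(\Psi,B(\cH))
\]
has norm at most one.  So does its image under the $*$-homomorphism
$\mathrm{id}\otimes\rho$.  This image is the operator $u\mapsto Z\star
u$ on $\cH\otimes\cE$, the space of $\cE$-valued functions on $F$.

Convolve \eqref{eq:state} on the right with $f\in\cH$, and write
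$u=h\star f$.  We find that the unitary $I_{\cH}\otimes U$ sends
$(Z\star u)\oplus f$ to $u\oplus(\varphi\star f)$.  Hence
\[
  \|f\|^2-\|\varphi\star f\|^2=\|u\|^2-\|Z\star u\|^2\ge0.
\]
By \eqref{eq:flip}, $\sT^F(\varphi)(\kk_F+\epsilon
I)\sT^F(\varphi)^*\le\kk_F+\epsilon I$.  Letting $\epsilon\to0$ gives
(a), and Theorem~\ref{thm:main} is proved.\qed

\section{Agler-Jury-Pick interpolation}

Theorem~\ref{thm:interp} needs no further work.  Its conditions (ii)
and (iii) are conditions (a) and (b) of Section~\ref{sec:proof} for
the function $f$.  By Theorem~\ref{thm:main}, its condition (i) is
condition (c).\qed

\section{Examples}

In the two most studied cases, both the positivity and the
majorization behind Proposition~\ref{prop:extension} can be seen at a
glance.

\subsection{Pointwise multiplication}

Suppose every element of $G$ is idempotent, as in \cite{DM}.  Then
\[
  \Delta(Q)(y,x)=(1-E(x)E(y)^*)\,Q(y,x).
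\]
The conditions $Q\ge0$ and $\Delta(Q)\ge0$ say exactly that the
transpose $\kk$ of $Q$ belongs to $\KP$.  The number $\ell(Q)$ is the
sum of the entries of $(1-\varphi(x)\varphi(y)^*)\kk(x,y)$, and so is
nonnegative when $\|\varphi\|_{\HP}\le1$.  Multiples of $\Delta(I_F)$
serve as majorants.  Thus neither the perturbation nor the rescaling
is needed, and Lemma~\ref{lem:riesz} gives the decomposition on all of
$G$ directly.

\subsection{The polydisk}

Let $G=\mathbb N^d$, identify functions on $G$ with formal power
series, and take $\Psi=\{z_1,\dots,z_d\}$, so that $\CT=\mathbb C^d$.
Assume, as in \cite{Kn}, that $\|\varphi(T)\|\le1$ for every
$d$-tuple $T$ of commuting nilpotent contractive matrices.  A finitely
supported $Q\ge0$ with $\Delta(Q)\ge0$ is a semi-inner product on the
polynomials, and the coordinate functions act on the quotient by its
null space as just such a tuple.  Hence
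$\ell(Q)=\|1\|^2-\|\varphi(T)1\|^2\ge0$.

For majorants take
$Q_N=\operatorname{diag}\big(\max(N+1-|\alpha|,0)\big)$.  Each
component of $\Delta(Q_N)$ is the projection onto the polynomials of
degree at most $N$.  The functional $\lambda$ then consists of $d$
positive kernels $\Gamma_j$ on $\mathbb N^d$, and \eqref{eq:entries}
reads
\[
  1-\varphi(z)\varphi(w)^*=\sum_{j=1}^d(1-z_j\bar w_j)
  \sum_{\alpha,\beta}\Gamma_j(\alpha,\beta)z^\alpha\bar w^\beta .
\]
The series converge on $\mathbb D^d\times\mathbb D^d$, because
\[
  \sum_{j=1}^d\sum_{|\alpha|\le N}\Gamma_j(\alpha,\alpha)
  +\varphi^*Q_N\varphi=\delta^*Q_N\delta=N+1.
\]
This is Agler's decomposition \cite{Ag90}.

\end{document}
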